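\documentclass[amsmath,amssymb,pra,twocolumn]{revtex4-2}
\usepackage{bm}
\newcommand{\p}{\partial}
\newcommand{\result}[2]{\par\medskip\noindent\textbf{Result #1.} \textit{#2}\par\medskip}

\begin{document}
\title{Black hole and wormhole analogues in neutral, Kerr and saturating dielectrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the inverse problem for extraordinary rays in a nonmagnetic, isotropic dielectric with permittivity $\epsilon(E)$ under a static radial field. Earlier solutions for black holes and wormholes needed a permittivity that diverges at zero field, and they excluded conventional materials. Both restrictions disappear when the metrics are matched as conformal classes. Every asymptotically flat, static and spherically symmetric geometry is produced by a central charge in a neutral medium whose law is unique up to units. For Schwarzschild this law is $\epsilon\propto(1-\sqrt{E/E_c})^{-2}$. If space charge is allowed, one fixed Kerr medium produces all black hole exteriors and two-sided wormholes of this class, and a necessary and sufficient condition identifies the self-focusing laws that do the same. We also find the least index contrast needed to reach a given depth, and show that saturating laws approach it. On a finite shell the analogy can be made exact for transverse magnetic waves of every frequency.
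\end{abstract}

\maketitle

\section{Introduction}
Light in a material medium can follow the null geodesics of a curved spacetime. This observation goes back to Gordon \cite{gordon} and Plebanski \cite{plebanski}, and it underlies the optical branch of analogue gravity \cite{barcelo}. A static and spherically symmetric geometry can be imitated by a graded refractive index \cite{defelice,fernandez}, or by graded permittivity and permeability tensors \cite{thompson,schuster}, as done recently for the Ellis wormhole \cite{guvendi}. In those schemes the geometry is built into the material point by point. In a nonlinear dielectric it can be induced by an applied field instead \cite{delorenci}. A static black hole of this kind was obtained in Ref.~\cite{static} with a field-dependent permeability.

The nonmagnetic case was treated by Bittencourt, Klippert, da Silva and Goulart \cite{source}. They equated the metric of the extraordinary rays with the gravitational one, component by component. For black holes, and for wormholes without redshift, the resulting permittivity diverges as the field goes to zero. They concluded that conventional media, including those of Kerr type, cannot imitate these geometries.

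Rays determine a metric only up to a conformal factor, and the laboratory radius need not be the areal radius. Both freedoms are familiar \cite{thompson,schuster,baldovin,flex}. Here they are used to solve the problem of Ref.~\cite{source} in the same class of media and for the same polarization. The difficulty is that the two principal permittivities derive from a single function of the field, so they cannot be designed separately. The closest earlier constructions known to us concern charges in nonlinear vacuum electrodynamics, where the magnetic response is also nonlinear: the wormhole of Ref.~\cite{baldovin} and the inverse problem of Ref.~\cite{flex}.

Section~\ref{rays} recalls the optical metric. Section~\ref{models} finds the unique neutral medium for each geometry (Result~1), the self-focusing media that produce all black holes and wormholes (Result~2), and the least index contrast (Result~3). Section~\ref{waves} treats hyperbolicity and the full wave equation (Result~4).

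Units are such that $c=\epsilon_0=\mu_0=1$. A prime denotes the derivative with respect to the optical distance $\ell$ defined below.

\section{Rays in a biased nonlinear dielectric}
\label{rays}
Take a medium at rest with $\bm H=\bm B$ and $\bm D=\epsilon(E)\bm E$, where $E=|\bm E|$. The law is the same at every point, and it has no loss or dispersion. Write $D=\epsilon E$ and
\begin{equation}
\eta=\frac{dD}{dE},\qquad \epsilon(E)=\frac1E\int_0^E\eta\,dE .
\label{eta}
\end{equation}
We call a law \emph{admissible} if $\eta$ is positive and continuous on an interval $[0,E_c)$, with $E_c\le\infty$, and smooth for $E>0$. In particular, the zero-field permittivity $\epsilon_1=n_1^2=\epsilon(0)$ is finite.

A weak wave on a static field sees the tensor $\hat\epsilon=\p\bm D/\p\bm E$. Its eigenvalue is $\eta$ along $\bm E$ and $\epsilon$ across it. The medium is therefore uniaxial, and the ordinary and extraordinary modes obey, respectively \cite{delorenci,source},
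\begin{equation}
\omega^2=\frac{k^2}{\epsilon},\qquad
\omega^2=\frac{k_\parallel^2}{\epsilon}+\frac{k_\perp^2}{\eta}.
\end{equation}
For a radial field, the extraordinary rays are the null geodesics of $-dt^2+h$, with
\begin{equation}
h=\epsilon\,dr^2+\eta\,r^2d\Omega^2 .
\label{h}
\end{equation}
Any smooth radial field solves the static Maxwell equations with the free charge density
\begin{equation}
\rho=r^{-2}\p_r(r^2D).
\label{gauss}
\end{equation}
As in Ref.~\cite{source}, this charge is held fixed in the medium.

\section{Static and spherically symmetric analogues}
\label{models}
A static and spherically symmetric metric can be written as
\begin{equation}
g=N^2\left[-dt^2+d\ell^2+R(\ell)^2d\Omega^2\right].
\label{target}
\end{equation}
Its light paths, and the time $t$ spent along them, depend only on the smooth positive function $R$. We say that a medium \emph{realizes} the geometry if there are smooth functions $r(\ell)>0$ and $E(\ell)$ with $h=d\ell^2+R^2d\Omega^2$, that is,
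\begin{equation}
\sqrt\epsilon\;r'=1,\qquad \sqrt\eta\;r=R .
\label{match}
\end{equation}
Reference~\cite{source} imposes in addition $N^2=1/\eta$, which makes $r$ the areal radius. No ray is sensitive to that condition, and we drop it.

Let $\ell$ range over $(\ell_-,\infty)$. We call the geometry \emph{asymptotically flat} if $R\to\infty$ and, for some constant $C$,
\begin{equation}
|R'-1|\le C/R\quad\text{for large }\ell .
\label{af}
\end{equation}
Then $R=\ell+O(\ln\ell)$, and the function
\begin{equation}
\bar n(\ell)=\exp\int_\ell^\infty\frac{1-R'}{R}\,d\ell
\label{nbar}
\end{equation}
is well defined. It is the usual isotropic index \cite{defelice}, because $\bar r=R/\bar n$ satisfies $\bar r'/\bar r=1/R$.

In the Morris--Thorne form \cite{morris}, with areal radius $x$, redshift function $\Phi$ and shape function $b$, one has $R=xe^{-\Phi}$ and
\begin{equation}
R'=\pm\sqrt{1-b/x}\,\left(1-x\,d\Phi/dx\right).
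\end{equation}
Thus $R'\le1$ outside a Schwarzschild or Reissner--Nordstr\"om black hole, and on both sides of a wormhole with $\Phi=0$ and $b\ge0$. Our two main examples are Schwarzschild,
\begin{equation}
R=\frac{x}{\sqrt{1-2M/x}},\quad \ell=x+2M\ln\left(\frac{x}{2M}-1\right),
\end{equation}
and the Ellis wormhole \cite{ellis}, $R=\sqrt{\ell^2+b_0^2}$. In both, $\ell_-=-\infty$.

\subsection{Neutral media}
Suppose that $\rho=0$ in the medium and that a charge $4\pi q>0$ sits at the center, so that $D=q/r^2$. For any admissible law define
\begin{equation}
y=\sqrt{q/E}=r\sqrt\epsilon,\qquad f=\epsilon/\eta .
\label{yf}
\end{equation}
Since $d\ln D=f^{-1}d\ln E$, we have $d\ln r=f^{-1}d\ln y$. Hence $\sqrt\epsilon\,dr=dy/f$ and $\eta r^2=y^2/f$, which gives
\begin{equation}
-dt^2+h=\frac1f\left[-f\,dt^2+\frac{dy^2}{f}+y^2d\Omega^2\right].
\label{neutral}
\end{equation}
The electric field is Coulombian in the areal radius $y$ of the metric in brackets, and the lapse function $f$ is the ratio of the two permittivities.

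Conversely, take an asymptotically flat geometry and set
\begin{equation}
\frac1y=\int_\ell^\infty\frac{d\ell}{R^2},\qquad f=\frac{y^2}{R^2}.
\label{ydef}
\end{equation}
Then $y'=f$, so the geometry takes the form (\ref{neutral}). This change of radius is known from conformal gravity \cite{mannheim}. By Eq.~(\ref{af}), $f-1=O(y^{-1}\ln y)$. We may therefore define
\begin{equation}
\epsilon(E)=\epsilon_1\exp\left[2\int_{\sqrt{q/E}}^\infty\left(\frac1f-1\right)\frac{dy}{y}\right]
\label{law}
\end{equation}
for $E<E_c=q/y_c^2$, where $y_c=\inf y$. Differentiation gives $\eta=\epsilon/f>0$, and $\eta\to\epsilon_1$ as $E\to0$. The law is thus admissible, and by Eq.~(\ref{neutral}) it realizes the whole geometry.

To prove uniqueness, consider any neutral realization by an admissible law with $q>0$. The field decreases outwards, so $\epsilon$ is bounded for large $\ell$. By Eq.~(\ref{match}), $\ell\to\infty$ then forces $r\to\infty$ and $y\to\infty$. Equation~(\ref{neutral}) gives $y'/y^2=1/R^2$, which now integrates to Eq.~(\ref{ydef}). Finally, $d\ln\epsilon/d\ln E=1/f-1$ integrates to Eq.~(\ref{law}).

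\result{1}{Every asymptotically flat geometry is realized, on its whole range of $\ell$, by a central charge in a neutral admissible medium. For given $q>0$ and $\epsilon_1$, the law is unique on the range of fields that occur, and it is given by Eq.~(\ref{law}).}

Changing $q$ and $\epsilon_1$ only changes the units of $E$ and $D$ in the law. The extraordinary mode is essential here. Ordinary rays see the optical radius $r\sqrt\epsilon=y$, which is monotonic, so they never have a circular orbit in a neutral medium.

\subsection{Black hole and wormhole laws}
If the given metric already has $g_{tt}g_{xx}=-1$, then $y=x$. For Schwarzschild, Eq.~(\ref{law}) gives
\begin{equation}
\epsilon=\frac{\epsilon_1}{\left(1-\sqrt{E/E_c}\right)^{2}},\qquad r=\frac{x-2M}{n_1},
\label{schw}
\end{equation}
with $2M=\sqrt{q/E_c}$. As a check, $\epsilon=\epsilon_1f^{-2}$ and $\eta=\epsilon_1f^{-3}$ satisfy Eq.~(\ref{match}). One material yields every mass, which is set by the central charge. The field is bounded and decays at infinity, whereas in Ref.~\cite{source} both the field and the charge density grow without bound. Uniqueness also shows that the term in $\sqrt E$ cannot be avoided without space charge.

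For Reissner--Nordstr\"om with horizons $x_+>x_-$ one finds
\begin{equation}
\epsilon=\epsilon_1\,
\frac{\left(1-x_-\sqrt{E/q}\right)^{2x_-/(x_+-x_-)}}
{\left(1-x_+\sqrt{E/q}\right)^{2x_+/(x_+-x_-)}} .
\end{equation}
In general, a horizon with surface gravity $\kappa>0$ has $f\simeq2\kappa(y-y_c)$. Equation~(\ref{law}) then gives $\epsilon\propto(E_c-E)^{-1/(\kappa y_c)}$ near $E_c$, so the surface gravity is read from the exponent of the singularity of the law.

For the Ellis wormhole put $\ell=b_0\cot\theta$, with $0<\theta<\pi$. Then $y=b_0/\theta$ and $f=\theta^{-2}\sin^2\theta$, and
\begin{equation}
\epsilon=\epsilon_1\frac{\sin^2\theta}{\theta^2}\,e^{2(1-\theta\cot\theta)},\qquad
\theta=\pi\sqrt{E/E_c},
\end{equation}
with $b_0=\pi\sqrt{q/E_c}$. This law is analytic at $E=0$ and covers both sides of the wormhole. At the throat, $E=E_c/4$ and $\epsilon=(2e/\pi)^2\epsilon_1$, so the medium is regular there.

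\subsection{Self-focusing and power-law media}
Now let the material be given, and allow space charge. Assume that $d\eta/dE$ has a fixed sign for $E>0$. The field can then be replaced by the variable $\nu$ in
\begin{equation}
\nu=\tfrac12\ln(\eta/\epsilon_1),\qquad a(\nu)=\sqrt{\eta/\epsilon}.
\end{equation}
The function $a$ is smooth for $\nu\ne0$ and tends to $1$ at $\nu=0$. By Eq.~(\ref{eta}), $a-1$ has the sign of $d\eta/dE$. The second condition in (\ref{match}) gives $n_1r=Re^{-\nu}$, and the first becomes
\begin{equation}
R\nu'=R'-a(\nu).
\label{ode}
\end{equation}
Equivalently,
\begin{equation}
R\,(\nu-\ln\bar n)'=1-a(\nu).
\label{ode2}
\end{equation}
Every solution that stays in the range of $\nu$ gives a realization, with $\rho$ read from Eq.~(\ref{gauss}).

One consequence of Eq.~(\ref{ode2}) will be used twice. Suppose that a solution stays, for all large $\ell$, in a compact subset of the range of $\nu$, with zero included in that range. Since $\nu-\ln\bar n$ is monotonic, $\nu$ has a limit. If this limit were not zero, $|1-a|$ would have a positive limit, and $\int^\infty d\ell/R=\infty$ would make $\nu$ unbounded. Hence $E\to0$ at infinity.

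Call an admissible law \emph{self-focusing} if $d\eta/dE>0$ for $E>0$ and
\begin{equation}
\liminf_{E\to0}\frac{\epsilon-\epsilon_1}{\eta-\epsilon_1}>0 .
\label{margin}
\end{equation}
This includes the Kerr law $\epsilon=\epsilon_1+\chi E^2$ with $\chi>0$, for which the limit is $1/3$. It also includes every law $\epsilon_1+\sum_k\chi_kE^{\alpha_k}$ with finitely many terms and $\chi_k,\alpha_k>0$. Condition (\ref{margin}) implies that there is $\gamma>0$ with
\begin{equation}
1-\frac{n_1}{\sqrt\epsilon}\ge\gamma\left(1-\frac{n_1}{\sqrt\eta}\right)\quad\text{for all }E .
\label{gamma}
\end{equation}
Indeed, near $E=0$ this is Eq.~(\ref{margin}). Elsewhere the left side is positive and increasing, while the bracket is less than one. Let $\nu_c=\sup\nu$ and define
\begin{equation}
I=\int_0^{\nu_c}\frac{d\nu}{a(\nu)} .
\label{I}
\end{equation}

Assume first that $I=\infty$. Since $a>1$, this implies $\nu_c=\infty$. Take an asymptotically flat geometry with $\inf\bar n>0$. This condition holds if $R'\le1$. It also holds if $R$ stays away from zero as $\ell\to\ell_-$, because $\bar n=R/\bar r$ and $\bar r$ is increasing. It therefore covers black hole exteriors and wormholes with two flat ends.

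Choose $\ell_0$ so that Eq.~(\ref{af}) holds for $\ell\ge\ell_0$ and $R(\ell_0)>2C/\gamma$. Solve Eq.~(\ref{ode}) from an initial value $\nu_0=\nu(\ell_0)$ with
\begin{equation}
\nu_0>\max\left\{\ln2,\ \ln\frac{\bar n(\ell_0)}{\inf\bar n}\right\}.
\end{equation}
We show that $\nu$ reaches neither $0$ nor $\infty$ at any point of $(\ell_-,\infty)$.

For $\ell<\ell_0$, Eq.~(\ref{ode2}) gives
\begin{equation}
\nu\ge\nu_0+\ln[\bar n(\ell)/\bar n(\ell_0)]>0 .
\end{equation}
On any compact interval, Eq.~(\ref{ode}) and $a>1$ give $|\nu'|\le Ka(\nu)$ for some constant $K$. Hence $|\int_{\nu_0}^{\nu}d\nu/a|\le K|\ell-\ell_0|$. Since $I=\infty$, $\nu$ is bounded there, as in Osgood's criterion. The solution thus extends down to $\ell_-$.

For $\ell>\ell_0$, Eq.~(\ref{ode2}) gives $\nu\le\nu_0+\ln[\bar n(\ell)/\bar n(\ell_0)]$, which is bounded. For the lower bound, put $z=R-n_1r=R(1-e^{-\nu})$. Equations (\ref{match}), (\ref{af}) and (\ref{gamma}) give
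\begin{equation}
z'=R'-\frac{n_1}{\sqrt\epsilon}\ge\frac{\gamma z-C}{R}.
\end{equation}
Initially $z>R(\ell_0)/2>C/\gamma$, so $z$ increases and $\nu$ stays positive. The solution extends to infinity, where $E\to0$.

Conversely, suppose that a self-focusing law realizes the whole Ellis wormhole. For $\ell<0$ one has $R'<0$, so $-R\nu'\ge a$. It follows that $I\ge\int_{-\infty}^0d\ell/R=\infty$.

The criterion is simpler when $E_c=\infty$. If $\eta$ is bounded, then $I\le\nu_c<\infty$. If $\eta$ is unbounded and $a$ is bounded, then clearly $I=\infty$. If $a$ is unbounded, use $\nu=\ln a+\frac12\ln(\epsilon/\epsilon_1)$ and $d\ln\epsilon=(a^2-1)\,d\ln E$ to write
\begin{equation}
\int_0^\nu\frac{d\nu}{a}=1-\frac1a+\frac12\int_0^E\left(a-\frac1a\right)\frac{dE}{E}.
\label{Iparts}
\end{equation}
Pick fields $E_k$ with $a\ge2$ at $E_k$ and $E_{k+1}>2E_k$. On $[E_k,2E_k]$, the monotonicity of $\eta$ gives
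\begin{equation}
D(E)\le\left[\tfrac14E_k+(E-E_k)\right]\eta(E)\le\tfrac58E\,\eta(E).
\end{equation}
So $a^2\ge8/5$ on each of these intervals, and Eq.~(\ref{Iparts}) diverges.

\result{2}{A self-focusing law realizes every asymptotically flat geometry with $\inf\bar n>0$, on its whole range of $\ell$ and with $E\to0$ at infinity, if and only if $I=\infty$. For a law defined at all fields, this holds if and only if $\eta$ is unbounded. In particular, any one Kerr medium with $\chi>0$ realizes all these geometries, and only the charge distribution changes from one to another.}

The pure power laws $\epsilon=(E/E_0)^\alpha$ with $\alpha>0$, which were excluded in Ref.~\cite{source}, can be solved in closed form. They vanish at zero field, but only $E>0$ is needed. Here $a=\sqrt{1+\alpha}$ is constant, and Eq.~(\ref{match}) is satisfied by
\begin{equation}
r=r_0\left(\frac{\bar r}{r_0}\right)^{a},\qquad
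E=E_0\left(\frac{R}{a\,r}\right)^{2/\alpha},
\end{equation}
for any $r_0>0$ and any geometry.

\subsection{Saturating media and the least contrast}
A real material offers only a bounded range of permittivities. Consider then the region $\ell\ge\ell_1$ of an asymptotically flat geometry, and write $R_1=R(\ell_1)$. Let $n_-$ and $n_+$ be the infimum and the supremum of the two indices $\sqrt\epsilon$ and $\sqrt\eta$ over the region. We call $n_+/n_-$ the \emph{contrast}. Equation~(\ref{match}) gives
\begin{equation}
\frac{R}{n_-}\ge r=r(\ell_1)+\int_{\ell_1}^\ell\frac{d\ell}{\sqrt\epsilon}\ge\frac{R_1+\ell-\ell_1}{n_+},
\end{equation}
and therefore
\begin{equation}
\frac{n_+}{n_-}\ge\Lambda\equiv\sup_{\ell\ge\ell_1}\frac{R_1+\ell-\ell_1}{R(\ell)} .
\label{bound}
\end{equation}
No relation between $\epsilon$ and $\eta$ was used. The bound thus applies to every graded nonmagnetic dielectric with a radial optical axis that satisfies Eq.~(\ref{match}). It diverges as $\ell_1\to-\infty$, so reaching a horizon or a second infinity always requires unbounded contrast.

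Call an admissible law \emph{saturating} if $d\eta/dE<0$ for $E>0$. Then $\eta<\epsilon<\epsilon_1$ and $a<1$. Define
\begin{equation}
T=\frac{n_1}{\inf\sqrt\eta},\qquad \vartheta=\frac{n_1}{\inf\sqrt\epsilon},
\end{equation}
where the infima are over $[0,E_c)$. The range of $\nu$ is $(-\ln T,0]$.

Assume that $R'\le1$ for $\ell\ge\ell_1$, and solve Eq.~(\ref{ode}) outwards from $\nu(\ell_1)=-\delta$, with $\delta>0$ small. The quantity $n_1r-R$ is initially positive, and its derivative is $n_1/\sqrt\epsilon-R'>0$. So $\nu$ never reaches zero.

There are two lower bounds on $\nu$. First, Eq.~(\ref{ode2}) and $\bar n\ge1$ give $\nu\ge-\delta-\ln\bar n(\ell_1)$. Second, $n_1r'\le\vartheta$ gives
\begin{equation}
n_1r\le e^\delta R_1+\vartheta(\ell-\ell_1)\le e^\delta\vartheta\Lambda R,
\end{equation}
that is, $\nu\ge-\delta-\ln(\vartheta\Lambda)$. Suppose now that
\begin{equation}
T>\min\{\bar n(\ell_1),\ \vartheta\Lambda\}.
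\label{suff}
\end{equation}
For small $\delta$, the solution then stays in a compact subset of $(-\ln T,0]$. It exists for all $\ell\ge\ell_1$, and $E\to0$ at infinity.

Finally, fix any finite $T>\Lambda$ and take
\begin{equation}
\eta=\epsilon_1\left[1-(1-T^{-2})(E/E_c)^p\right].
\label{hard}
\end{equation}
By Eq.~(\ref{eta}), $\epsilon\ge\epsilon_1p/(p+1)$, so $\vartheta^2\le1+1/p$. Condition (\ref{suff}) therefore holds for large $p$, and the contrast is at most $T$.

\result{3}{Every realization of the region $\ell\ge\ell_1$ has contrast at least $\Lambda$. If $R'\le1$ there, every saturating law that satisfies Eq.~(\ref{suff}) realizes the region, with bounded field and permittivity. In that case $\Lambda$ is the exact infimum of the contrast, and the laws (\ref{hard}) approach it.}

Table~\ref{tab} compares $\Lambda$ with earlier designs. At the Ellis throat, the supremum in Eq.~(\ref{bound}) is attained at $\ell=b_0$. At the Schwarzschild photon sphere, with $M=1$,
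\begin{equation}
\Lambda=\max_{x\ge3}\frac{3\sqrt3+x-3+2\ln(x-2)}{x\,(1-2/x)^{-1/2}},
\end{equation}
and the maximum lies near $x=6.8$. Near the horizon, let $f_1=1-2M/x_1$. Then $R_1\simeq2Mf_1^{-1/2}$, while $|\ell_1|$ grows only logarithmically. Since $\min R=3\sqrt3M$, it follows that $\Lambda=R_1/(3\sqrt3M)+O(\ln f_1^{-1})$.

\begin{table}[ht]
\caption{Index contrast needed to reach a given depth from infinity. The last row gives the leading behavior as $f_1\to0$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
Inner boundary & Ref.~\cite{source} & Isotropic, $\bar n$ & Infimum, $\Lambda$\\
\hline
Ellis throat & $\infty$ & $2$ & $\sqrt2$\\
Photon sphere & $3$ & $2.78$ & $1.50$\\
Near horizon & $f_1^{-1}$ & $4f_1^{-1/2}$ & $\frac{2}{3\sqrt3}f_1^{-1/2}$
\end{tabular}
\end{ruledtabular}
\end{table}

Saturating laws are common. An example is the Landau law $E=D/\epsilon_1+\beta D^3$ with $\beta>0$, used for tunable paraelectrics at large permittivity \cite{tagantsev}. Whatever the shape of the law, a bias that lowers $\eta$ by a factor greater than $4$ suffices to reach the Ellis throat. A factor of $8$ suffices to reach the Schwarzschild photon sphere.

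\section{Hyperbolicity and wave propagation}
\label{waves}
For an admissible law, $\hat\epsilon$ is symmetric and positive definite. The evolution equations $\hat\epsilon\,\p_t\bm E=\nabla\times\bm B$ and $\p_t\bm B=-\nabla\times\bm E$ are then symmetric hyperbolic. The conditions $\epsilon>0$ and $\eta>0$ are those of Ref.~\cite{source}. Both ray cones lie within the vacuum cone if $\epsilon,\eta\ge1$. This can be arranged whenever $\epsilon$ and $\eta$ are bounded away from zero, since Eq.~(\ref{match}) is invariant under $(\epsilon,\eta,r)\to(\lambda^2\epsilon,\lambda^2\eta,r/\lambda)$.

To go beyond rays, linearize about the static field. Take a transverse magnetic wave,
\begin{equation}
\delta\bm B=r^{-1}\psi(t,r)\,\hat{\bm r}\times\nabla_\Omega Y_{jm},
\end{equation}
and put $L=j(j+1)$. Amp\`ere's law gives
\begin{equation}
\p_t\,\delta\bm E=-\frac{L\psi}{\eta r^2}\,Y_{jm}\,\hat{\bm r}-\frac{\p_r\psi}{\epsilon r}\,\nabla_\Omega Y_{jm}.
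\end{equation}
Faraday's law then gives $\p_t^2\psi=\p_r(\epsilon^{-1}\p_r\psi)-L\psi/(\eta r^2)$. With $w=\epsilon^{-1/4}$ and $\Psi=w\psi$, Eq.~(\ref{match}) turns this into
\begin{equation}
\p_t^2\Psi=\Psi''-\left[\frac{L}{R^2}+\frac{w''}{w}\right]\Psi .
\label{rw}
\end{equation}
Without the last term, this is the master equation for Maxwell fields on the spacetime (\ref{target}). For Schwarzschild it is the spin-one Regge--Wheeler equation. A similar extra term was found, and neglected, in Ref.~\cite{hegde}. It need not be small. For the medium (\ref{schw}) one has $w\propto f^{1/2}$, and $w''/w\to\kappa^2$ at the horizon.

The extra term vanishes precisely when $w$ is an affine function of $\ell$. On a finite shell $[\ell_1,\ell_2]$, choose $s>0$ and set
\begin{equation}
w=1+s(\ell-\ell_1),\qquad r=r_1+\int_{\ell_1}^\ell w^2d\ell .
\end{equation}
Then $\epsilon=w^{-4}$ and $\eta=R^2/r^2$ satisfy Eq.~(\ref{match}). Take $r_1$ large enough that $\eta<\epsilon$ on the shell, and define the field by
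\begin{equation}
(\ln E)'=\frac{\epsilon'}{\eta-\epsilon}>0 .
\end{equation}
Since $E$ is strictly monotonic, $\epsilon$ is a single-valued function of $E$, and $d(\epsilon E)/dE=\eta$. This law extends to an admissible one: below the least field, choose any smooth positive continuation of $\eta$ with the mean required by Eq.~(\ref{eta}).

If instead $\ell$ covers the whole real line, a positive affine $w$ must be constant. Then $r'$ is a positive constant, which contradicts $r>0$.

\result{4}{On every finite shell of every geometry (\ref{target}), some admissible law and static field make the transverse magnetic waves obey the curved-space Maxwell master equation exactly, for all frequencies and multipoles. No realization removes the extra term in Eq.~(\ref{rw}) on a whole black hole exterior or a whole two-sided wormhole.}

A different obstruction, for lossless devices of finite size, is given in Ref.~\cite{guvendi}.

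\section{Concluding remarks}
The divergence at zero field found in Ref.~\cite{source}, and the exclusion of conventional media, follow from fixing the conformal factor of the optical metric. Without that condition, each asymptotically flat geometry corresponds to one neutral law, and a single Kerr law with space charge suffices for all the black holes and wormholes considered. The restriction that remains is the bound (\ref{bound}). It is finite at throats and photon spheres, and infinite at horizons.

These statements concern one polarization, static regions and spherically symmetric designs. The bound was shown to be sharp only for $R'\le1$. Loss, dispersion, electrical breakdown and the confinement of the space charge were not modeled, and they will decide which designs can be built. The contrasts in Table~\ref{tab} are far beyond the weak Kerr effect of glasses, which points to strongly tunable dielectrics as the more plausible candidates.

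\end{document}
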